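\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\RD}{\mathscr{D}}
\newcommand{\RO}{\mathscr{O}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\Set}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\DC}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\T}{\mathbf{D}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Rhom}{\mathrm{R}\mathscr{H}\!om}
\newcommand{\PD}[1]{{}^{\Phi}\mathrm{D}^{#1}}
\newcommand{\SD}[1]{{}^{\mathfrak{S}}\mathrm{D}^{#1}}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\rh}{\mathrm{rh}}
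\newcommand{\an}{\mathrm{an}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Kashiwara's t-structures]{Short proofs of Kashiwara's theorems on t-structures for holonomic D-modules and coherent O-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashiwara determined the $t$-structure on regular holonomic complexes which the solution functor carries to the standard $t$-structure on constructible complexes. We give a short proof of this theorem, in which the comparison of the two $t$-structures comes down to Grothendieck's vanishing theorem at closed points. We also reprove the accompanying results for quasi-coherent complexes and for coherent $\RO$-modules.
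\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex algebraic variety $X$, the Riemann--Hilbert correspondence is an equivalence
\[
\Sol_X\colon \Db_\rh(\RD_X)\xrightarrow{\ \sim\ }\Db_c(\C_{X_\an})^\op
\]
between regular holonomic complexes and algebraically constructible complexes. It does not respect the standard $t$-structures: $\RD$-modules go to perverse sheaves (\cite{BBD}). Kashiwara \cite{Ka} found the complexes of $\RD$-modules that go to ordinary sheaves. His main theorem says that the conditions
\begin{align*}
M\in\SD{\le0}&\iff \codim\Supp H^n(M)\ge n\ \text{ for all $n$},\\
M\in\SD{\ge0}&\iff \SH^i_Z(M)=0\ \text{ for all closed $Z$ and all $i<\codim Z$}
\end{align*}
define $t$-structures on $\Db_\hol(\RD_X)$ and $\Db_\rh(\RD_X)$, and that the second of these corresponds to the standard $t$-structure on $\Db_c(\C_{X_\an})$ (\cite[Theorems 6.2 and 6.5]{Ka}).

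Our aim is a simpler proof of this result (Theorems \ref{th:hol} and \ref{th:RH}). It differs from that of \cite{Ka} in three ways.

\begin{enumerate}
\item In \cite{Ka} the two $t$-structures are compared by characterizing $\SD{\ge0}$ through fibres at closed points (Proposition 6.4 there). This takes a second induction on supports and a flatness criterion, which in turn rests on the dual $t$-structure for coherent $\RO$-modules (Propositions 4.6 and 4.3). We need none of these. Two $t$-structures agree as soon as each half of one lies in the corresponding half of the other, so it is never necessary to pass from closed points back to arbitrary points. One of the two inclusions comes from the definition, and the other from Grothendieck's vanishing theorem.
\item The treatment of families of supports in \cite{Ka} depends on the stability of injective modules under filtrant inductive limits, which occupies \S7 there. We replace it by the remark that a right adjoint of an exact functor preserves injectives.
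\item Truncations are still built by an induction on supports, as in \cite{BBD} and \cite{Ka}. But a single short step (Lemma \ref{lem:step}) now serves for both quasi-coherent and holonomic complexes, and generic freeness takes the place of the description of holonomic complexes along strata.
\end{enumerate}

Kashiwara also attaches a pair of subcategories to any finite filtration $\Phi$ of a Noetherian scheme by families of supports. He shows that it is a $t$-structure on quasi-coherent complexes, and determines when it is one on $\Db_\coh(\RO_X)$ (\cite[Theorems 3.5 and 5.9]{Ka}). We prove these statements too (Theorems \ref{th:qc} and \ref{th:coh}). No result of \cite{Ka} is used.

For the sufficiency of the condition in the coherent case, the closest work is Bezrukavnikov's account \cite{Be} of a theorem of Deligne; see also \cite{AB} and Gabber \cite{Ga}. The truncation used in our inductive step is the one of \cite[proof of Theorem 1]{Be}, and here we claim only a shortening: by staying on $X$, we avoid descending complexes to closed subschemes, as well as the inductive proof of orthogonality. Necessity is not treated in \cite{Be}. We obtain it in a few lines from the fact that a coherent sheaf has closed support, without the reduction to codimension one and the non-finiteness of local cohomology used in \cite{Ka}. Versions of the criterion over more general rings are proved in \cite{AJS} and \cite{Ta}, and an analogue of $(\SD{\le0},\SD{\ge0})$ for arithmetic $\RD$-modules is studied in \cite{AL}.

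\smallskip
Section \ref{sec:t} contains two formal lemmas. In \S\ref{sec:noeth} we construct the $t$-structure attached to $\Phi$. Coherent $\RO$-modules are the subject of \S\ref{sec:coh}. The main theorem is proved in \S\ref{sec:D}, which is independent of \S\ref{sec:coh}.

\section{Generalities on t-structures}\label{sec:t}

Let $\T$ be a triangulated category. For classes of objects $\mathcal U$ and $\mathcal V$, let $\mathcal U*\mathcal V$ be the class of all $M$ admitting a distinguished triangle $U\to M\to V\xrightarrow{+1}$ with $U\in\mathcal U$ and $V\in\mathcal V$. By the octahedral axiom, $*$ is associative (\cite[1.3.10]{BBD}).

Let $\T^{\le0}$ and $\T^{\ge0}$ be strictly full subcategories, and put $\T^{>0}=\T^{\ge0}[-1]$. We call the objects of $\T^{\le0}*\T^{>0}$ \emph{truncatable} in $\T$. The axioms of a $t$-structure are:
\begin{subequations}
\begin{align}
&\T^{\le0}[1]\subset\T^{\le0}\ \text{ and }\ \T^{>0}\subset\T^{\ge0},\label{eq:ta}\\
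&\Hom(M,K)=0\ \text{ for $M\in\T^{\le0}$ and $K\in\T^{>0}$},\label{eq:tb}\\
&\text{every object is truncatable.}\label{eq:tc}
\end{align}
\end{subequations}
Both of the following lemmas are standard.

\begin{lemma}\label{lem:star}
Suppose that $\T^{\le0}$ and $\T^{\ge0}$ are stable under extensions. If $M'$ is truncatable, so is every object of $\T^{\le0}*\{M'\}*\T^{>0}$.
\end{lemma}

\begin{proof}
Such an object lies in $(\T^{\le0}*\T^{\le0})*(\T^{>0}*\T^{>0})\subset\T^{\le0}*\T^{>0}$.
\end{proof}

\begin{lemma}\label{lem:two}
Two $t$-structures on $\T$ with $\T_1^{\le0}\subset\T_2^{\le0}$ and $\T_1^{\ge0}\subset\T_2^{\ge0}$ are equal.
\end{lemma}

\begin{proof}
In a $t$-structure, $\T^{\le0}$ and $\T^{>0}$ are the orthogonals of each other. Taking orthogonals gives the opposite inclusions.
\end{proof}

\section{t-structures defined by supports}\label{sec:noeth}

In this section $X$ is a Noetherian scheme of finite dimension, and $\A$ is a sheaf of rings with a ring morphism $\RO_X\to\A$. We write $\Db(\A)$ for the bounded derived category of left $\A$-modules, and $\Db_\qc(\A)$ for the subcategory of complexes whose cohomology is quasi-coherent over $\RO_X$. The symbols $\DC^{\ge n}$, $\tau^{\le n}$ and $\tau^{>n}$ refer to the standard $t$-structure. We put $\Supp M=\{x\in X\,;\,M_x\ne0\}$. A generic point of a closed set means the generic point of one of its irreducible components.

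We identify a family of supports with the union $W$ of its members, which is a subset of $X$ stable under specialization. The largest submodule of $F$ supported in $W$ is $\Gamma_W F=\varinjlim\Gamma_ZF$, where $Z$ runs over the closed subsets of $X$ contained in $W$. We recall its basic properties (see \cite[Chapter IV, \S1]{Ha}). The functor $\Gamma_W$ is left exact and preserves flabby sheaves, and $\RG_W$ is computed by flabby resolutions. Writing $\SH^i_W=H^i\RG_W$, we therefore have $\SH^i_W=\varinjlim\SH^i_Z$ and
\begin{gather}
\RG_W\RG_{W'}\simeq\RG_{W\cap W'},\qquad \Supp\RG_WM\subset W,\label{eq:comp}\\
\RG_WM\in\DC^{\ge n}\ \text{ and }\ \SH^n_W(M)=\Gamma_WH^n(M)\quad\text{if $M\in\DC^{\ge n}$.}\label{eq:left}
\end{gather}
For $Z$ closed and $j\colon X\setminus Z\hookrightarrow X$, there is a distinguished triangle
\begin{equation}\label{eq:loc}
\RG_ZM\to M\to \mathrm{R}j_*j^{-1}M\xrightarrow{+1}.
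\end{equation}
Since $\mathrm{R}j_*$ has cohomological dimension at most $\dim X$ and preserves quasi-coherence, passing to the limit over $Z$ shows that $\RG_W$ preserves $\Db(\A)$ and $\Db_\qc(\A)$.

For a point $x\in X$, put
\[
H^i_x(M)=\SH^i_{\cl{x}}(M)_x .
\]
For $M\in\Db_\qc(\A)$ this is the local cohomology $H^i_{\m_x}(M_x)$ over $\RO_{X,x}$. If $x$ is a generic point of a closed set containing $\Supp M$, then near $x$ the complex $M$ is supported in $\cl{x}$, so that
\begin{equation}\label{eq:gen}
H^i_x(M)\xrightarrow{\ \sim\ }H^i(M)_x .
\end{equation}

Following \cite{Ka}, a \emph{support datum} is a decreasing sequence $\Phi=\{\Phi^n\}_{n\in\Z}$ of subsets stable under specialization, with $\Phi^n=X$ for $n\ll0$ and $\Phi^n=\emptyset$ for $n\gg0$. Equivalently, $\Phi^n=\{x\,;\,p(x)\ge n\}$ for a \emph{supporting function} $p=p_\Phi$, that is, a bounded function $X\to\Z$ with $p(y)\ge p(x)$ for $y\in\cl{x}$. The main example is
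\[
c(x)=\dim\RO_{X,x},
\]
whose support datum is denoted by $\Set$. Define
\begin{align*}
\PD{\le0}&=\{M\in\Db(\A)\,;\ \Supp H^n(M)\subset\Phi^n\text{ for all }n\},\\
\PD{\ge0}&=\{M\in\Db(\A)\,;\ \RG_{\Phi^n}M\in\DC^{\ge n}\text{ for all }n\}.
\end{align*}
A subscript such as $\qc$ indicates intersection with the corresponding subcategory of $\Db(\A)$. For $\Phi=\Set$ we recover the conditions of the introduction, by \eqref{eq:comp}, \eqref{eq:left} and $\SH^i_W=\varinjlim\SH^i_Z$.

\begin{theorem}\label{th:qc}
For every support datum $\Phi$, the pair $(\PD{\le0},\PD{\ge0})$ is a $t$-structure on $\Db(\A)$, and $(\PD{\le0}_\qc,\PD{\ge0}_\qc)$ is a $t$-structure on $\Db_\qc(\A)$.
\end{theorem}

The proof consists of three lemmas, which will be used again later. The first gives the pointwise form of the definition, which is the one adopted in \cite{Be} and \cite{Ga}; compare \cite[Lemma 3.4]{Ka}.

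\begin{lemma}\label{lem:point}
For $M\in\Db(\A)$,
\begin{align*}
M\in\PD{\le0}&\iff H^i(M)_x=0\ \text{ for all $x$ and all $i>p(x)$},\\
M\in\PD{\ge0}&\iff H^i_x(M)=0\ \text{ for all $x$ and all $i<p(x)$}.
\end{align*}
In particular both classes are stable under extensions, and \eqref{eq:ta} holds.
\end{lemma}

\begin{proof}
The first line restates the definition. If $M\in\PD{\ge0}$, then $\RG_{\cl{x}}M\simeq\RG_{\cl{x}}\RG_{\Phi^{p(x)}}M$ lies in $\DC^{\ge p(x)}$. If $M\notin\PD{\ge0}$, then for some $n$ the lowest nonzero cohomology sheaf $F$ of $\RG_{\Phi^n}M$ has degree $i<n$. Let $x$ be a generic point of the support of a nonzero local section of $F$. Then $p(x)\ge n>i$, and $H^i_x(M)=(\Gamma_{\cl{x}}F)_x\ne0$ by \eqref{eq:comp} and \eqref{eq:left}.
\end{proof}

\begin{lemma}\label{lem:orth}
If $M\in\PD{\le0}$ and $K\in\PD{>0}$, then $\Hom(M,K)=0$.
\end{lemma}

\begin{proof}
As $M$ is a finite extension of the objects $H^n(M)[-n]$, we may take $M=F[-n]$ with $F$ a module supported in $W=\Phi^n$. Let $I^\bullet$ be a bounded below injective resolution of $K$. Then
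\[
\Hom(M,K)=H^n\Hom_\A(F,I^\bullet)=H^n\Hom_\A(F,\Gamma_WI^\bullet).
\]
The modules supported in $W$ form an abelian category, and $\Gamma_W$ is right adjoint to its exact inclusion into all $\A$-modules. So $\Gamma_WI^\bullet$ is a bounded below complex of injective objects \emph{of that category}. It is exact in degrees $\le n$, hence split exact in those degrees, and the last group vanishes.
\end{proof}

Thus \eqref{eq:ta} and \eqref{eq:tb} hold in every full triangulated subcategory of $\Db(\A)$. From now on only \eqref{eq:tc} has to be checked.

\begin{lemma}\label{lem:step}
Let $M\in\Db(\A)$ be supported in $\Phi^n$, and put $N=\tau^{>n}M$. Let $W$ be stable under specialization, and assume that
\begin{equation}\label{eq:good}
H^i_y(N)=0\quad\text{for all $y\notin W$ and all $i\le p(y)$.}
\end{equation}
If $Q$ is a cone of $\RG_WN\to N$, then
\[
M\in\{\tau^{\le n}M\}*\{\RG_WN\}*\{Q\},\qquad \tau^{\le n}M\in\PD{\le0},\qquad Q\in\PD{>0}.
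\]
\end{lemma}

\begin{proof}
The first two assertions follow from the definitions. By \eqref{eq:comp}, the map $H^i_y(\RG_WN)\to H^i_y(N)$ is bijective for $y\in W$, and its source vanishes for $y\notin W$. Hence $H^i_y(Q)=0$ for $y\in W$, and $H^i_y(Q)=H^i_y(N)$ for $y\notin W$. Now apply Lemma \ref{lem:point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:qc}]
In either category, we show by descending induction on $n$ that every $M$ supported in $\Phi^n$ is truncatable. For $n\gg0$ we have $M=0$. In general, \eqref{eq:good} holds with $W=\Phi^{n+1}$ by \eqref{eq:left}, because $p\le n$ outside $W$. The object $\RG_WN$ is truncatable by induction, and so is $M$ by Lemmas \ref{lem:step} and \ref{lem:star}.
\end{proof}

\section{t-structures on coherent complexes}\label{sec:coh}

Now assume that $X$ is regular and $\A=\RO_X$. The functor $M\mapsto M^*=\Rhom_{\RO_X}(M,\RO_X)$ is an involutive anti-equivalence of $\Db_\coh(\RO_X)$ which preserves supports. Local duality (\cite[Chapter V, \S6]{Ha}) states that $H^i_x(M)$ is the Matlis dual of $H^{c(x)-i}(M^*)_x$. We use only the consequence
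\begin{equation}\label{eq:dual}
H^i_x(M)=0\iff H^{c(x)-i}(M^*)_x=0 .
\end{equation}

The criterion of \cite{Ka} involves three operations on support data:
\begin{gather*}
(\Phi\circ\Psi)^n=\bigcup_{i+j=n}\Phi^i\cap\Psi^j,\qquad
(\sigma^{\le n}\Phi)^k=\begin{cases}\Phi^k&(k\le n),\\ \emptyset&(k>n),\end{cases}\\
\Phi_*^n=\{x\,;\ \cl{x}\cap\Phi^k\subset\Set^{n+k}\text{ for all }k\}.
\end{gather*}
With $p=p_\Phi$ and $q=c-p$, their supporting functions are, respectively, $p+p_\Psi$, $\min(p,n)$ and $p_*(x)=\min\{q(y)\,;\,y\in\cl{x}\}$.

\begin{theorem}\label{th:coh}
For a support datum $\Phi$, the following are equivalent.
\begin{enumerate}
\item $(\PD{\le0}_\coh,\PD{\ge0}_\coh)$ is a $t$-structure on $\Db_\coh(\RO_X)$.
\item $p(y)-p(x)\le c(y)-c(x)$ whenever $y\in\cl{x}$; that is, $q$ is a supporting function.
\item $\Phi\circ\Phi_*=\Set$.
\item $\Phi\circ\Psi=\Set$ for some support datum $\Psi$.
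\item $(\sigma^{\le n-1}\Phi)_*^k\subset\Phi^n\cup(\sigma^{\le n}\Phi)_*^k$ for all $n$ and $k$.
\end{enumerate}
When they hold, $M\mapsto M^*$ exchanges $\PD{\le0}_\coh$ with ${}^{\Phi_*}\DC^{\ge0}_\coh$, and $\PD{\ge0}_\coh$ with ${}^{\Phi_*}\DC^{\le0}_\coh$.
\end{theorem}

\begin{proof}
Condition (iii) says that $p_*=q$, and (iv) that $q$ is a supporting function. Both are restatements of (ii). The supporting function of $(\sigma^{\le n}\Phi)_*$ is
\[
r_n(x)=\min\bigl\{c(y)-\min(p(y),n)\,;\,y\in\cl{x}\bigr\}.
\]
This is non-increasing in $n$. It equals $q(x)$ for $n=p(x)$, and $p_*(x)$ for $n\gg0$. Condition (v) says that $r_{n-1}(x)\le r_n(x)$ whenever $n>p(x)$, so it too means $p_*=q$. When $p_*=q$, the final assertion follows from Lemma \ref{lem:point} and \eqref{eq:dual}, applied to $M$ and to $M^*$.

\smallskip\noindent
(i)$\Rightarrow$(ii)\quad
Fix $x$, give $Z=\cl{x}$ its reduced structure, and put $a=p(x)+1$ and $M=\RO_Z[-a]$. Take a distinguished triangle $L\to M\to K\xrightarrow{+1}$ with $L\in\PD{\le0}_\coh$ and $K\in\PD{>0}_\coh$. As $H^a(L)_x=0$, the map
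\[
0\ne H^a_x(M)\simeq H^a(M)_x\longrightarrow H^a(K)_x
\]
is injective. It factors through $H^a_x(K)$, which is therefore nonzero. By \eqref{eq:dual}, the support of the coherent sheaf $H^{c(x)-a}(K^*)$ contains $x$, and hence every $y\in Z$. By \eqref{eq:dual} again, $H_y^{a+c(y)-c(x)}(K)\ne0$. Since $K\in\PD{>0}$, this forces $a+c(y)-c(x)>p(y)$, which is (ii).

\smallskip\noindent
(ii)$\Rightarrow$(i)\quad
Let $\Phi'$ be the support datum with supporting function $p'=c-1-p$. It also satisfies (ii), and $\Phi''=\Phi$. By \eqref{eq:dual}, duality exchanges $\PD{\le0}_\coh$ with ${}^{\Phi'}\DC^{>0}_\coh$, and $\PD{>0}_\coh$ with ${}^{\Phi'}\DC^{\le0}_\coh$. So $M$ is truncatable in $\Db_\coh(\RO_X)$ for $\Phi$ if and only if $M^*$ is so for $\Phi'$.

Suppose that there is a pair $(\Phi,M)$ with $\Phi$ satisfying (ii) and $M$ not truncatable. Let $Z$ be minimal among the supports of all such $M$, and let $x$ be a generic point of $Z$. Among the pairs with $\Supp M=Z$, choose one for which
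\[
J(M)=\{i\,;\,H^i(M)_x\ne0\}
\]
has the fewest elements. By \eqref{eq:gen} and \eqref{eq:dual} we have $J(M^*)=c(x)-J(M)$, so $(\Phi',M^*)$ is another such choice. Every integer $i$ satisfies either $i\le p(x)$ or $c(x)-i\le p'(x)$. Passing to the dual pair if necessary, we may thus assume that $a=\min J(M)$ is at most $p(x)$.

Let $I$ be a power of the ideal of $\cl{x}$ which kills the finite length module $H^a(M)_x$, and consider the natural morphism
\[
L=\tau^{\le a}\Rhom_{\RO_X}(\RO_X/I,M)\longrightarrow M .
\]
The complex $L$ is supported in $\cl{x}\subset\Phi^a$, so $L\in\PD{\le0}_\coh$. At $x$ the morphism identifies $L_x$ with $\tau^{\le a}M_x=H^a(M)_x[-a]$. Its cone $M_1$ therefore satisfies $\Supp M_1\subset Z$ and $J(M_1)=J(M)\setminus\{a\}$. By minimality $M_1$ is truncatable. Then so is $M$ by Lemma \ref{lem:star}, a contradiction.
\end{proof}

\section{The t-structure on holonomic complexes}\label{sec:D}

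Let $X$ be a smooth separated scheme of finite type over a field of characteristic $0$. We apply \S\ref{sec:noeth} with $\A=\RD_X$ and $\Phi=\Set$.

A coherent $\RD_X$-module is locally finitely generated, so its support is closed. Direct images by open embeddings preserve holonomic and regular holonomic complexes (\cite[Theorems 3.2.3 and 6.1.5]{HTT}; a general base field reduces to $\C$ by descent to a finitely generated subfield and extension of scalars). Hence, by \eqref{eq:loc},
\begin{equation}\label{eq:stable}
\text{$\RG_Z$ preserves $\Db_\hol(\RD_X)$ and $\Db_\rh(\RD_X)$ for every closed $Z$.}
\end{equation}

\begin{theorem}\label{th:hol}
For $*=\hol$ and $*=\rh$, the pair $(\SD{\le0}_*,\SD{\ge0}_*)$ is a $t$-structure on $\Db_*(\RD_X)$.
\end{theorem}

To verify \eqref{eq:good} we use generic freeness (\cite[6.9.2]{EGA}): if $R$ is a Noetherian domain, a finitely generated module over a finitely generated commutative $R$-algebra becomes free over $R[1/f]$ after inverting some nonzero $f\in R$.

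\begin{lemma}\label{lem:free}
Let $F$ be a coherent $\RD_X$-module supported in a closed set $Z$, and let $x$ be a generic point of $Z$. Then $x$ has an open neighborhood $U$ such that $H^i_y(F)=0$ for all $y\in U$ and all $i<c(y)-c(x)$.
\end{lemma}

\begin{proof}
Shrinking $X$ around $x$, we may assume that $X$ is affine and that $Z$, with its reduced structure, is irreducible and regular. Let $I$ be its ideal. Choose a good filtration $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ of $F$. The module $\gr F$ is finitely generated over $\gr\RD_X$ and supported in $Z$, so a power of $I$ kills it. Hence
\[
\bigoplus_{j,\,l\ge0} I^l\gr_jF\big/I^{l+1}\gr_jF
\]
is finitely generated over the finitely generated commutative $\RO_Z$-algebra $\RO_Z\otimes_{\RO_X}\gr\RD_X$. After a further shrinking it is free over $\RO_Z$, and its summands are then locally free.

For $y\in Z$, the ring $\RO_{Z,y}$ is regular of dimension $c(y)-c(x)$. So for $i<c(y)-c(x)$ the functor $H^i_y$ vanishes on these summands. It then vanishes on each $F_j$, which is a finite extension of them, and on $F=\varinjlim F_j$. For $y\notin Z$ we have $F_y=0$.
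\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hol}]
We show that $M\in\Db_*(\RD_X)$ is truncatable in $\Db_*(\RD_X)$, by Noetherian induction on $Z=\Supp M$. We may assume $Z\ne\emptyset$. Put $n=\codim Z$, so that $Z\subset\Set^n$, and let $x$ be a generic point of $Z$ with $c(x)=n$.

The complex $N=\tau^{>n}M$ is a finite extension of the objects $H^k(M)[-k]$ with $k>n$. Lemma \ref{lem:free}, applied to these $H^k(M)$, gives an open set $U\ni x$ such that $H^i_y(N)=0$ for $y\in U$ and $i\le c(y)$. Since $N$ vanishes outside $Z$, condition \eqref{eq:good} holds for the closed set $W=Z\setminus U\subsetneq Z$. The three objects in Lemma \ref{lem:step} belong to $\Db_*(\RD_X)$ by \eqref{eq:stable}, and $\RG_WN$ is truncatable by induction. Lemma \ref{lem:star} completes the proof.
\end{proof}

From now on the base field is $\C$. For a closed point $x$, write $\C_x=\RO_X/\m_x$. The Riemann--Hilbert correspondence states that
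\[
\Sol_X=\Rhom_{\RD_X}(-,\RO_{X_\an})\colon\Db_\rh(\RD_X)\longrightarrow\Db_c(\C_{X_\an})^\op
\]
is an equivalence compatible with inverse images (\cite[Theorems 7.1.1 and 7.2.2]{HTT}, stated there for the de Rham functor, which differs from $\Sol_X$ by duality and a shift). As in \cite{Ka}, the compatibility is needed only for the inclusion of a point, where it reads
\[
\Sol_X(M)_x\simeq\Hom_\C(\C_x\otimes^{\mathrm L}_{\RO_X}M,\C).
\]
We also have the standard formula (\cite[Proposition 1.7.1]{HTT})
\[
\RG_{\{x\}}M\simeq\SH^{c(x)}_{\{x\}}(\RO_X)\otimes_\C(\C_x\otimes^{\mathrm L}_{\RO_X}M)[-c(x)].
\]
Together they give, for $M\in\Db_\rh(\RD_X)$ and $x$ closed,
\begin{equation}\label{eq:stalk}
H^i(\Sol_X M)_x=0\iff H^{c(x)-i}_x(M)=0 .
\end{equation}

Finally, recall Grothendieck's vanishing theorem (\cite[Theorem 6.1.2]{BS}): for any module $F$ over a Noetherian local ring $(R,\m)$, we have $H^j_\m(F)=0$ for $j>\dim\Supp F$.

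\begin{theorem}\label{th:RH}
For $M\in\Db_\rh(\RD_X)$,
\begin{align*}
M\in\SD{\le0}_\rh&\iff\Sol_X(M)\in\DC^{\ge0}_c(\C_{X_\an}),\\
M\in\SD{\ge0}_\rh&\iff\Sol_X(M)\in\DC^{\le0}_c(\C_{X_\an}).
\end{align*}
\end{theorem}

\begin{proof}
The conditions on the left define a $t$-structure by Theorem \ref{th:hol}, and those on the right define one because $\Sol_X$ is an equivalence. By Lemma \ref{lem:two} it suffices to prove the two implications from left to right. Let $x$ be a closed point and $d=c(x)$.

If $M\in\SD{\ge0}_\rh$, then $H^j_x(M)=0$ for $j<d$. By \eqref{eq:stalk}, $H^i(\Sol_XM)_x=0$ for $i>0$.

If $M\in\SD{\le0}_\rh$, the support of the $\RO_{X,x}$-module $H^k(M)_x$ consists of primes of height $\ge k$, so it has dimension $\le d-k$. By the vanishing theorem, $H^j_x(H^k(M)[-k])=0$ for all $k$ and all $j>d$. Hence $H^j_x(M)=0$ for $j>d$. By \eqref{eq:stalk}, $H^i(\Sol_XM)_x=0$ for $i<0$.
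\end{proof}

\begin{remark}
It follows that a regular holonomic complex lies in $\SD{\ge0}$ if and only if its derived fibres at all closed points lie in degrees $\ge0$. In \cite{Ka} this criterion is established first, as the main step towards Theorem \ref{th:RH}.
\end{remark}

\end{document}
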